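\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}

\title[Kenig's interpolation problem]{The exceptional exponents\\ in Kenig's interpolation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz domain, we compare $H^s\cap H^1_0$ with the space of the same order obtained by interpolation between $H^1_0$ and $H^2\cap H^1_0$. Kenig asked whether they agree for $s=3/2$. A recent counterexample shows that they may not, but on that domain they agree for every other $s$. We determine exactly which sets of exponents can be exceptional. In particular, every closed subset of $[3/2,2)$ occurs, on a $C^1$ domain and in every dimension $N\ge2$. We also identify the interpolation space on every bounded Lipschitz domain, by means of a weight of capacitary type.
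\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Many estimates for elliptic problems, and for their finite element discretizations, are proved at two integer levels of regularity and then carried to the intermediate levels by interpolation. To use the outcome, one needs to know what the intermediate spaces are. For the Dirichlet problem on a bounded Lipschitz domain $\Omega\subset\R^N$ there are two natural candidates:
\begin{itemize}
\item the {\it concrete space}
\[
\V^s(\Omega)=H^s(\Omega)\cap H^1_0(\Omega),\qquad 1\le s\le 2;
\]
\item the {\it interpolation space}
\[
\X^s(\Omega)=\big[H^1_0(\Omega),\,H^2(\Omega)\cap H^1_0(\Omega)\big]_{s-1},\qquad 1<s<2.
\]
\end{itemize}
One always has $\X^s(\Omega)\subset\V^s(\Omega)$. Equality is classical when the Dirichlet problem is $H^2$-regular, as on smooth or convex domains. Indeed, in this case the orthogonal projection onto $H^1_0$ along harmonic functions is bounded on both $H^1$ and $H^2$. Equality on polygons is due to Bacuta, Bramble and Pasciak \cite{BBP}. Kenig asked in \cite[Problem 3.3.19]{Ke} whether it holds for $s=3/2$ on every bounded Lipschitz domain.

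The difficulty is that on a rough boundary the Dirichlet condition may force the normal derivative to vanish as well. Filonov \cite{Fi} found a $C^{1,1/2}$ domain on which $H^2\cap H^1_0=H^2_0$. Costabel \cite{Co} found a $C^1$ domain on which the same happens at every order $s>3/2$. Using Costabel's domain, Lin, Yang, Yang, Yuan and Zhang \cite{LY} recently answered Kenig's question in the negative. They also showed that equality holds on that domain for every $s\ne3/2$, and on every bounded Lipschitz domain for $s<3/2$.

\subsection{Aims}
Let us define the set of {\it exceptional exponents}
\[
\Exc(\Omega)=\big\{s\in(1,2)\,:\,\X^s(\Omega)\ne\V^s(\Omega)\big\}.
\]
By the results above, this is a subset of $[3/2,2)$ which can be $\emptyset$ or $\{3/2\}$. To our knowledge, no other possibility has been exhibited. The picture thus resembles the theory of Lions and Magenes \cite{LM}, where only half-integers are exceptional. This leaves the following questions open:
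\begin{center}
\it Can an exponent other than $3/2$ be exceptional, and which sets $\Exc(\Omega)$ occur?\\
What is the space $\X^s(\Omega)$ on a general Lipschitz domain?
\end{center}
We answer both. The answer to the first one needs a definition. We call a set $S\subset[3/2,2)$ {\it admissible} if for every $s\in(1,2)\setminus S$ there is $\varepsilon>0$ such that
\begin{equation}
\label{adm}
[s,s+\varepsilon)\cap S=\emptyset\qquad\text{and}\qquad (s-\varepsilon,s)\text{ is either contained in $S$ or disjoint from $S$}.
\end{equation}
Relatively closed subsets of $[3/2,2)$ are admissible, and so are intervals $[a,b)\subset[3/2,2)$. Nonempty intervals $(a,b)$ and $(a,b]$ are not.

\subsection{Results}
In every dimension $N\ge2$, we prove that:
\begin{itemize}
\item[1.] a set $S$ equals $\Exc(\Omega)$ for some bounded Lipschitz domain {\it if and only if it is admissible}, and the domain can then be taken of class $C^1$ (Theorem \ref{thm:main}). For example, $\Exc(\Omega)$ can be the point $7/4$ alone, a Cantor set, or the whole of $[3/2,2)$;
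\vskip.2cm
\item[2.] on every bounded Lipschitz domain
\[
\X^s(\Omega)=\left\{u\in\V^s(\Omega)\,:\,\int_\Omega|\nabla u|^2\,W_s\,dy<+\infty\right\},
\]
where the weight $W_s$ is built from a local capacity of the boundary (Theorem \ref{thm:formula}). Thus Kenig's identity holds if and only if a weighted Hardy inequality does (Corollary \ref{coro:criterion});
\vskip.2cm
\item[3.] a $C^{1,\alpha}$ domain with $\alpha>1/2$ has no exceptional exponents (Corollary \ref{coro:holder}), while there is a domain of class $C^{1,\alpha}$ for all $\alpha<1/2$ with $\Exc(\Omega)=[3/2,2)$ (Corollary \ref{coro:sharp});
\vskip.2cm
\item[4.] moving the endpoints does not help: on a suitable $C^1$ domain, no $\V^s$ with $3/2\le s<2$ is obtained by complex interpolation between $\V^{s_0}$ and $\V^{s_1}$ at the expected parameter, whatever $1\le s_0<s<s_1\le2$ are (Corollary \ref{coro:endpoints}).
\end{itemize}

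\begin{rem}
Several ingredients have well-known predecessors. The idea of killing the normal derivative by oscillations of the boundary is due to Filonov and Costabel. Here we make it act only on Cantor sets of prescribed dimension, and only from a prescribed order on. For the couple $(L^p,W^{1,p}_0)$, Brasco and Salort \cite{BS} showed that the interpolation norm can detect thin sets which the concrete norm ignores; see also \cite{CHM} for counterexamples on non-Lipschitz sets. The distinction between thin and thick sets in Hardy inequalities is classical, see \cite{KZ,DV}.

Section \ref{sec:stability} is a variant of Shneiberg's stability theorem \cite{Sh,KM}, proved by the commutator technique of \cite{JRW,KrM}. For abstract subspaces of codimension one, intervals of exceptional parameters appear in \cite{IK}. Finally, the positive statement in point 3 can also be deduced from the regularity theory in \cite{MS}.
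\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:formula} we compute the interpolation norm, and in Section \ref{sec:stability} we prove the stability property behind \eqref{adm}. Section \ref{sec:example} constructs a family of $C^1$ domains and locates their exceptional exponents. The classification follows in Section \ref{sec:main}. Two elementary lemmas are postponed to the appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}
Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded Lipschitz domain. We write
\[
x=(x',x_N),\qquad \Omega_t(x)=\Omega\cap B_t(x),\qquad d_\Omega(x)=\dist(x,\partial\Omega),\qquad \theta=s-1.
\]
The letters $C,c$ denote positive constants, and $\simeq$ denotes a two-sided estimate. For $F\in L^2(U)$, we call $F_U$ its mean over $U$ and set
\[
\osc(F;U)=\|F-F_U\|_{L^2(U)}.
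\]

\subsection{Sobolev spaces}
For $1<s<2$ we use the norm $\|u\|_{H^s}^2=\|u\|^2_{H^1}+[\nabla u]_\theta^2$, where
\[
[F]^2_\theta=\iint_{\Omega\times\Omega}\frac{|F(x)-F(y)|^2}{|x-y|^{N+2\theta}}\,dx\,dy.
\]
The space $\V^s=\V^s(\Omega)$ carries the $H^s$ norm. We also set
\[
\omega_F(r)^2=r^{-N}\iint_{\{x,y\in\Omega\,:\,|x-y|<r\}}|F(x)-F(y)|^2\,dx\,dy.
\]
If the sets $U_i\subset\Omega$ have bounded overlap, diameter at most $C\,t$ and measure at least $c\,t^N$, Jensen's inequality gives
\begin{equation}
\label{osc}
\sum_i\osc(F;U_i)^2\le C\,\omega_F(C\,t)^2.
\end{equation}
By Fubini's theorem, for every fixed $\lambda>0$,
\begin{equation}
\label{fubini}
\int_0^{+\infty}\frac{\omega_F(\lambda\,t)^2}{t^{2\theta}}\,\frac{dt}{t}+\sum_{k\ge0}4^{k\theta}\,\omega_F(\lambda\,2^{-k})^2\le C\,[F]_\theta^2.
\end{equation}
We recall the Hardy inequality (see \cite[Theorems 1.4.2.4 and 1.4.4.4]{Gr})
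\begin{equation}
\label{hardy}
\int_\Omega\frac{|F|^2}{d_\Omega^{2\gamma}}\,dx\le C\,\|F\|^2_{H^\gamma(\Omega)},\qquad 0\le\gamma<\frac12.
\end{equation}

\subsection{The interpolation space}
For couples of Hilbert spaces, the complex method $[\cdot,\cdot]_\theta$ coincides with the real method $(\cdot,\cdot)_{\theta,2}$. Moreover, $[H^1(\Omega),H^2(\Omega)]_\theta=H^s(\Omega)$. For both facts, see \cite[Remark 3.6 and Corollary 4.7]{CHM}. For $u\in\V^1$ we introduce
\[
K(t,u)=\inf_{v\in\V^2}\Big\{\|u-v\|_{H^1}+t\,\|v\|_{H^2}\Big\},
\]
and we call $\widetilde K(t,u)$ the same infimum taken over all $v\in H^2(\Omega)$. We have $\widetilde K\le K$, and $K(t,u)=\|u\|_{H^1}$ for $t\ge1$. Up to equivalent norms, we can thus take
\begin{equation}
\label{norms}
\|u\|^2_{\X^s}=\sum_{k\ge0}4^{k\theta}K(2^{-k},u)^2\simeq\int_0^{+\infty}\frac{K(t,u)^2}{t^{2\theta}}\,\frac{dt}{t},
\end{equation}
while
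\begin{equation}
\label{norms2}
\|u\|^2_{H^s}\simeq\sum_{k\ge0}4^{k\theta}\widetilde K(2^{-k},u)^2,\qquad \|u\|_{H^s}\le C\,\|u\|_{H^1}^{1-\theta}\,\|u\|_{H^2}^\theta,
\end{equation}
see \cite[Chapter 3]{BL}. In particular $\X^s\subset\V^s$ continuously. By the open mapping theorem, if the two spaces are equal then their norms are equivalent.

\subsection{Boxes}
Let $M\ge1$ and let $\varphi:\R^{N-1}\to\R$ be $M$-Lipschitz. The {\it box} of center $z'\in\R^{N-1}$ and size $t$ is
\begin{equation}
\label{box}
T=\big\{y\,:\,|y'-z'|<t,\ \varphi(y')<y_N<\varphi(z')+2\,M\,t\big\}.
\end{equation}
Its {\it bottom} is the part of $\partial T$ lying on the graph of $\varphi$. The inequalities we need on boxes are collected in Lemma \ref{lm:box}.

Since $\Omega$ is Lipschitz, there are $M\ge1$ and $0<t_0\le1$ with the following property, where $\Lambda=3\,M$. For every $x\in\partial\Omega$ and $0<t\le t_0$ there is a set $T(x,t)$ which, in suitable orthonormal coordinates, is a box of size $t$ with bottom on $\partial\Omega$, and
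\[
\Omega_t(x)\subset T(x,t)\subset\Omega_{\Lambda t}(x).
\]
We also have $|\Omega_t(x)|\simeq t^N$ and $\mathcal H^{N-1}(\partial\Omega\cap B_t(x))\simeq t^{N-1}$.

\section{A formula for the interpolation norm}
\label{sec:formula}

For $x\in\partial\Omega$ and $0<t\le t_0$ we define the capacity
\[
\kappa(x,t)=\inf_{w\in\V^2}\left\{t^2\int_{\Omega_{\Lambda t}(x)}|D^2w|^2\,dy\ :\ \int_{\Omega_t(x)}|\nabla w|^2\,dy=1\right\}.
\]
It measures the cost of keeping a nonzero gradient while vanishing on the boundary, and it is zero where the boundary is flat. It is upper semicontinuous, being an infimum of continuous quotients. By testing with a function supported in a ball of radius $c\,t$ contained in $\Omega_t(x)$, we see that $\kappa\le C$. We then set
\[
W_s(y)=\int_0^{t_0}\left(\int_{\partial\Omega\cap B_t(y)}\kappa(x,t)\,d\mathcal H^{N-1}(x)\right)\frac{dt}{t^{N+2\theta}},\qquad y\in\Omega.
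\]

\begin{thm}[The interpolation norm]
\label{thm:formula}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and $1<s<2$. For every $u\in H^1_0(\Omega)$ we have
\[
\|u\|^2_{\X^s}\simeq\|u\|^2_{H^s}+\int_\Omega|\nabla u|^2\,W_s\,dy,
\]
with constants depending on $s$ and $\Omega$ only. Both sides may be infinite.
\end{thm}

\begin{proof}
For $0<t\le t_0$ we set
\[
g(x,t)=\kappa(x,t)\int_{\Omega_t(x)}|\nabla u|^2\,dy,\qquad \Gamma(t)=t^{1-N}\int_{\partial\Omega}g(x,t)\,d\mathcal H^{N-1}(x).
\]
By Fubini's theorem,
\[
\int_\Omega|\nabla u|^2\,W_s\,dy=\int_0^{t_0}\frac{\Gamma(t)}{t^{2\theta}}\,\frac{dt}{t}.
\]
In view of \eqref{fubini}, \eqref{norms}, \eqref{norms2} and the bound $K(t,u)\le\|u\|_{H^1}$, it is enough to prove that for $0<t\le t_0$
\begin{equation}
\label{Kformula}
c\,\Gamma(t)\le K(t,u)^2\le C\,\Big(t^2\,\|u\|_{H^1}^2+\omega_{\nabla u}(C\,t)^2+\Gamma(t)\Big).
\end{equation}

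\vskip.2cm\noindent
{\bf Lower bound.} For $v\in\V^2$, the definition of $\kappa$ and the bound $\kappa\le C$ give
\[
g(x,t)\le C\int_{\Omega_t(x)}|\nabla(u-v)|^2\,dy+2\,t^2\int_{\Omega_{\Lambda t}(x)}|D^2v|^2\,dy.
\]
We integrate over $x\in\partial\Omega$ and take the infimum over $v$.

\vskip.2cm\noindent
{\bf Upper bound: a covering.} We glue local competitors, as is customary for $K$-functionals (see \cite{JS}). Take a maximal $t/8$-separated set $\{z_i\}\subset\partial\Omega$. In each of the disjoint sets $\partial\Omega\cap B_{t/16}(z_i)$, choose a point $x_i$ where $g(\cdot,t)$ does not exceed its mean on that set. Then
\begin{equation}
\label{gi}
\sum_i g(x_i,t)\le C\,\Gamma(t),
\end{equation}
and the balls $B_{t/2}(x_i)$ cover $\{d_\Omega\le t/4\}$. The rest of $\Omega$ is covered by the balls $B_{t/8}(y_i)$, where $\{y_i\}$ is a maximal $t/8$-separated subset of $\Omega\cap\{d_\Omega>t/4\}$.

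We list the boxes $T(x_i,t)$ and the balls $B_{t/4}(y_i)$ as a single family $\{U_i\}$, which has bounded overlap. We set $g_i=g(x_i,t)$ for the boxes and $g_i=0$ for the balls. Let $\{\eta_i\}$ be a smooth partition of unity on $\overline\Omega$, subordinate to the balls $B_t(x_i)$ and $B_{t/4}(y_i)$, with $|\nabla\eta_i|\le C/t$ and $|D^2\eta_i|\le C/t^2$.

\vskip.2cm\noindent
{\bf Upper bound: local competitors.} We claim that there are $v_i\in H^2(U_i)$ with $\eta_i\,v_i\in\V^2$ and
\begin{equation}
\label{local}
\int_{U_i}\left(\frac{|u-v_i|^2}{t^2}+|\nabla(u-v_i)|^2+t^2\,|D^2v_i|^2\right)dy\le C\left(\osc(\nabla u;U_i)^2+g_i+t^2\int_{U_i}|\nabla u|^2\,dy\right).
\end{equation}
On a ball, we take the affine function such that $u-v_i$ and its gradient have zero mean. Let now $U_i=T$ be a box, and write $\kappa=\kappa(x_i,t)$. Since $|\Omega_t(x_i)|\ge c\,|T|$, we have
\begin{equation}
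\label{enlarge}
\|\nabla u\|_{L^2(T)}\le C\,\Big(\osc(\nabla u;T)+\|\nabla u\|_{L^2(\Omega_t(x_i))}\Big).
\end{equation}
Let $\kappa_0>0$ be a small constant, fixed below. If $\kappa\ge\kappa_0$, then $v_i=0$ satisfies \eqref{local}, by \eqref{enlarge} and \eqref{boxa}.

If $\kappa<\kappa_0$, we pick $\kappa<\kappa'<\min\{\kappa_0,\kappa+t^2\}$ and $w\in\V^2$ such that
\[
\|\nabla w\|_{L^2(\Omega_t(x_i))}=1,\qquad t^2\,\|D^2w\|^2_{L^2(T)}\le\kappa'.
\]
By the Poincar\'e--Wirtinger inequality, $\osc(\nabla w;T)\le C\sqrt{\kappa'}$. Thus, in the coordinates of the box, \eqref{boxc} gives
\[
1\le C\sqrt{\kappa_0}+C\,|T|^{1/2}\,|(\partial_Nw)_T|.
\]
We fix $\kappa_0$ so that the first term on the right is at most $1/2$. Then we can define
\[
\lambda=\frac{(\partial_Nu)_T}{(\partial_Nw)_T},\qquad v_i=\lambda\,w,
\]
and we have $|\lambda|\le C\,\|\nabla u\|_{L^2(T)}$. The function $u-v_i$ vanishes on the bottom of $T$, and $(\partial_N(u-v_i))_T=0$. By \eqref{boxa} and \eqref{boxc}, the left-hand side of \eqref{local} is at most
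\[
C\,\big(\osc(\nabla u;T)^2+\kappa'\,|\lambda|^2\big).
\]
The claim now follows from \eqref{enlarge} and the choice of $\kappa'$.

\vskip.2cm\noindent
{\bf Upper bound: gluing.} Let $v=\sum_i\eta_i\,v_i\in\V^2$. Since $\sum_i\eta_i=1$, we have $u-v=\sum_i\eta_i\,(u-v_i)$ and
\[
|D^2v|\le\sum_i\Big(\eta_i\,|D^2v_i|+2\,|\nabla\eta_i|\,|\nabla(v_i-u)|+|D^2\eta_i|\,|v_i-u|\Big).
\]
Hence $\|u-v\|^2_{H^1}+t^2\,\|D^2v\|^2_{L^2}$ is controlled by the sum over $i$ of the left-hand sides of \eqref{local}. Moreover, $\|v\|_{H^1}\le\|u\|_{H^1}+\|u-v\|_{H^1}$. By using \eqref{osc} and \eqref{gi}, we obtain \eqref{Kformula}.
\end{proof}

\begin{coro}[A criterion]
\label{coro:criterion}
Let $1<s<2$. We have $\X^s(\Omega)=\V^s(\Omega)$ if and only if there is $C>0$ such that
\[
\int_\Omega|\nabla u|^2\,W_s\,dy\le C\,\|u\|_{H^s}^2,\qquad\text{for every }u\in\V^s(\Omega).
\]
In particular, $\Exc(\Omega)\subset[3/2,2)$.
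\end{coro}

\begin{proof}
The equivalence follows from Theorem \ref{thm:formula} and the open mapping theorem. Since $\kappa\le C$, we have $W_s\le C\,d_\Omega^{-2\theta}$. For $s<3/2$, the inequality then follows from \eqref{hardy}.
\end{proof}

The last assertion recovers \cite[Theorem 1.2(i)]{LY}.

\begin{coro}[H\"older domains I]
\label{coro:holder}
If $\partial\Omega$ is of class $C^{1,\alpha}$ with $1/2<\alpha<1$, then $\Exc(\Omega)=\emptyset$.
\end{coro}

\begin{proof}
Whitney's extension theorem \cite[Chapter VI]{St} provides $w\in C^{1,\alpha}(\overline\Omega)$ with $w=0$ and $|\nabla w|=1$ on $\partial\Omega$, and with $|D^2w|\le C\,d_\Omega^{\alpha-1}$ in $\Omega$. As $\alpha>1/2$, we have $w\in\V^2$, and testing with $w$ gives $\kappa(x,t)\le C\,t^{2\alpha}$. Hence $W_s\le C\,d_\Omega^{-2\gamma}$ with $\gamma=\max\{\theta-1/2,0\}$. We conclude by \eqref{hardy}.
\end{proof}

\section{Stability with respect to the exponent}
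\label{sec:stability}

We first show that an equivalence of norms at one exponent survives the insertion of a slowly varying weight.

\begin{lm}
\label{lm:weights}
Let $s\in(1,2)\setminus\Exc(\Omega)$. There are $0<\varepsilon<\min\{\theta,1-\theta\}$ and $C>0$ with the following property. If the positive numbers $\rho_k$ satisfy $2^{-\varepsilon}\le\rho_{k+1}/\rho_k\le2^\varepsilon$, then
\begin{equation}
\label{weights}
\sum_{k\ge0}\rho_k^2\,4^{k\theta}K(2^{-k},u)^2\le C\sum_{k\ge0}\rho_k^2\,4^{k\theta}\widetilde K(2^{-k},u)^2,
\end{equation}
for every $u\in\V^1$ for which the left-hand side is finite.
\end{lm}

\begin{proof}
We may assume that $u\ne0$. We set
\[
\mu=\min\{\theta,1-\theta\},\qquad K_j=K(2^{-j},u),\qquad \lambda_j=\rho_j\,2^{j\theta}K_j,
\]
so that $\lambda=(\lambda_j)\in\ell^2$. Choose $v_j\in\V^2$ with $v_0=0$ and
\[
\|u-v_j\|_{H^1}+2^{-j}\,\|v_j\|_{H^2}\le2\,K_j.
\]
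The functions $u_j=v_{j+1}-v_j$ satisfy $\|u_j\|_{H^1}\le4\,K_j$ and $\|u_j\|_{H^2}\le6\cdot2^jK_j$. Thus
\[
K(2^{-k},u_j)\le6\,\min\{1,2^{j-k}\}\,K_j.
\]
For $\varepsilon<\mu$, both $K_j$ and $\rho_jK_j$ decay geometrically. Hence $u=\sum_ju_j$ in $H^1$, and the series $\widetilde u=\sum_j\rho_j\,u_j$ converges in $H^1$ as well. From $\widetilde u-\rho_k\,u=\sum_j(\rho_j-\rho_k)\,u_j$ we obtain
\[
2^{k\theta}K(2^{-k},\widetilde u-\rho_k\,u)\le6\sum_{j\ge0}\big(2^{\varepsilon|j-k|}-1\big)\,2^{-\mu|j-k|}\,\lambda_j.
\]
By Young's inequality, the $\ell^2$ norm of the left-hand side is at most $\delta(\varepsilon)\,\|\lambda\|_{\ell^2}$, where
\[
\delta(\varepsilon)=6\sum_{i\in\mathbb Z}\big(2^{\varepsilon|i|}-1\big)\,2^{-\mu|i|}
\]
tends to $0$ with $\varepsilon$. The same bound holds with $\widetilde K$ in place of $K$, since $\widetilde K\le K$.

In particular $\widetilde u\in\X^s$. Let $Z^2$ be the sum on the right-hand side of \eqref{weights}. Since $s$ is not exceptional, we get
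\[
\begin{split}
\|\lambda\|_{\ell^2}&\le\|\widetilde u\|_{\X^s}+\delta(\varepsilon)\,\|\lambda\|_{\ell^2}\le C\,\|\widetilde u\|_{H^s}+\delta(\varepsilon)\,\|\lambda\|_{\ell^2}\\
&\le C\,Z+C\,\delta(\varepsilon)\,\|\lambda\|_{\ell^2},
\end{split}
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$, the last term can be absorbed.
\end{proof}

\begin{prop}[Necessity]
\label{prop:nec}
For every bounded Lipschitz domain, the set $\Exc(\Omega)$ is admissible.
\end{prop}

\begin{proof}
Let $s\in(1,2)\setminus\Exc(\Omega)$, let $\varepsilon$ be given by Lemma \ref{lm:weights}, and put $I=(s-\varepsilon,s+\varepsilon)$. Take $r_1<r_2$ in $I$ with $r_1\notin\Exc(\Omega)$. We claim that $r_2\notin\Exc(\Omega)$.

Let $u\in\V^{r_2}$. Then $u\in\V^{r_1}=\X^{r_1}$. For $q\in\mathbb N$ we can therefore apply \eqref{weights} with
\[
\rho_k=2^{(r_1-s)\,k+(r_2-r_1)\min\{k,q\}}.
\]
The right-hand side is at most $C\,\|u\|^2_{H^{r_2}}$, uniformly in $q$. By letting $q$ go to $+\infty$, we find $u\in\X^{r_2}$, which proves the claim.

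By taking $r_1=s$, we see that $[s,s+\varepsilon)$ contains no exceptional exponent. If $(s-\varepsilon,s)$ is not contained in $\Exc(\Omega)$, it contains a non-exceptional $r_1$, and then $(r_1,s)$ contains no exceptional exponent. Up to reducing $\varepsilon$, this is \eqref{adm}. The inclusion in $[3/2,2)$ comes from Corollary \ref{coro:criterion}.
\end{proof}

\section{A family of \texorpdfstring{$C^1$}{C1} domains}
\label{sec:example}

We are given a finite or countable nonempty family of pairs $(a_j,b_j)$, indexed by integers $j\ge1$, such that
\[
\frac32\le a_j\le b_j\le2,\qquad a_j<2.
\]
To each pair we attach a Cantor set $E_j\subset\partial\Omega$, surrounded by small bumps. The dimension of $E_j$ is chosen so that gradients of $H^s$ functions have a trace on it for $s>a_j$. The height of the bumps is chosen so that the Dirichlet condition kills this trace only for $s\ge b_j$.

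\subsection{The construction}
We identify $\R^{N-1}$ with $\{x_N=0\}$. Dyadic cubes of $\R^{N-1}$ are closed, and those of {\it generation $k$} have side $2^{-k}$. We set
\[
P_k=[0,2^{-k}]^{N-1},\qquad R_j=[4^{-j},2\cdot4^{-j}]\times[0,4^{-j}]^{N-2}.
\]
The cube $R_j$ is a child of $P_{2j-1}$, and its distance from every other $R_i$ is at least $4^{-j}/2$.

\vskip.2cm\noindent
{\bf The trees.} We fix $j$ and drop it from the notation when no confusion arises. For integers $i\ge0$ we set
\[
h(i)=\lfloor(2a-3)\,i\rfloor\quad\text{if }a>\frac32,\qquad h(i)=\lfloor\sqrt i\rfloor\quad\text{if }a=\frac32.
\]
This sequence is unbounded, and its increments are $0$ or $1$.

We define families $\T_k=\T_k^j$ of cubes of generation $k\ge2j$, starting from $\T_{2j}=\{R_j\}$. If $h(k+1-2j)=h(k-2j)$, then $\T_{k+1}$ consists of all the children of the cubes of $\T_k$. Otherwise we call $k$ a {\it cutting generation}. In this case, of each $Q\in\T_k$ we keep only the $2^{N-2}$ children in its left half with respect to $x_1$, and we discard the others. The set
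\[
E_j=\bigcap_{k\ge2j}\ \bigcup_{Q\in\T_k}Q
\]
is compact, has zero $\mathcal H^{N-1}$ measure and meets every cube of the tree. We define
\begin{equation}
\label{mk}
n_k=\#\T_k,\qquad m_k(s)=n_k\,2^{-kN}\,4^{k(s-1)},\qquad 1\le s\le2.
\end{equation}
Since $n_k=2^{(N-1)(k-2j)-h(k-2j)}$, for $k,l\ge2j$ we have
\begin{equation}
\label{ratio}
\left|\log_2\frac{m_k(s)}{m_l(s)}-2\,(s-a)\,(k-l)\right|\le1+\sqrt{|k-l|}.
\end{equation}
Moreover, given $L$, the right-hand side can be replaced by $1$ if $l\le k\le l+L$ and $l$ is large enough.

\vskip.2cm\noindent
{\bf The bumps.} We fix smooth functions $\psi:\R^{N-1}\to[0,1]$ and $\zeta:\R\to[0,1]$, supported in the open balls of radius $1/8$ about the origin, with $\psi(0)=1$ and $\zeta=1$ on $[-1/16,1/16]$. We choose an infinite set $\G=\G_j$ of cutting generations, such that the gaps between consecutive elements tend to $+\infty$. For $k\in\G$ we set
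\[
\beta_k=\frac{\varepsilon_j}{\sqrt{m_k(b)}}\quad\text{if }a<b,\qquad \beta_k=\frac{\varepsilon_j}{\sqrt k}\quad\text{if }a=b.
\]
By \eqref{ratio}, we have $\beta_k\to0$ and
\begin{equation}
\label{strong}
\liminf_{\G\ni k\to\infty}\beta_k^2\,m_k(s)>0,\qquad\text{whenever }s>a\text{ and }s\ge b.
\end{equation}
For $k\in\G$ and $Q\in\T_k$, we select a discarded child $Q^*$ of $Q$, with center $z^*$, and we define
\[
\Phi_Q(x)=\beta_k\,2^{-k}\,\psi\big(2^k(x'-z^*)\big)\,\zeta(2^kx_N).
\]
We take $\varepsilon_j>0$ so small that $\beta_k\le\min\{1/16,1/j\}$ and $|\nabla\Phi_Q|\le1/2$, for all these $k$ and $Q$.

\vskip.2cm\noindent
{\bf The domain.} Let
\[
\varphi(x')=\sum_j\sum_{k\in\G_j}\sum_{Q\in\T^j_k}\Phi_Q(x',0),\qquad E=\{0\}\cup\bigcup_jE_j.
\]
The cubes $Q^*$ have disjoint interiors, so the summands have disjoint supports. Only finitely many of them have $C^1$ norm above a given positive threshold. Thus $\varphi\in C^1$, with $0\le\varphi\le1/16$ and $|\nabla\varphi|\le1$.

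If $x'$ is in the support of $\Phi_Q(\cdot,0)$, with $Q\in\T^j_k$, then both $x=(x',0)$ and $x=(x',\varphi(x'))$ satisfy
\begin{equation}
\label{position}
2^{-k-3}\le\dist(x,E_j)\le N\,2^{-k}.
\end{equation}
The function $\varphi$ vanishes on the compact set $E$. By \eqref{position}, it is smooth outside $E$, with
\begin{equation}
\label{D2}
|D^2\varphi(x')|\le\frac{C}{\dist(x',E)}.
\end{equation}
Finally, we take a smooth bounded convex domain $\Omega_0\subset\{x_N>0\}$ containing $B_{10N}(0)\cap\{x_N>0\}$. For the rest of this section,
\[
\Omega=\{x\in\Omega_0\,:\,x_N>\varphi(x')\}.
\]
This is a bounded $C^1$ domain, and its boundary is $C^\infty$ outside $E$.

\subsection{Averages along a tree}
For a dyadic cube $Q\subset P_0$ of generation $k$, we call $T_Q\subset\Omega$ the box \eqref{box} with $M=1$, with the same center as $Q$ and with size $N\,2^{-k}$. The following facts are immediate:
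\begin{itemize}
\item $T_{Q'}\subset T_Q$ if $Q'$ is a child of $Q$;
\item $T_Q$ contains all the points of $\Omega$ at distance less than $2^{-k}$ from $Q$;
\item boxes of the same generation have bounded overlap.
\end{itemize}
Besides the trees $\T^j$, we consider the {\it spine}, that is the tree $\T^0_k=\{P_k\}$, $k\ge0$. We define its weights $m_k(s)$ by \eqref{mk}, with $n_k=1$. For any of these trees and $u\in\V^1$, we set
\[
A_k(u)=\left(\frac1{n_k}\sum_{Q\in\T_k}\big|(\nabla u)_{T_Q}\big|^2\right)^\frac12,\qquad O_k(u)=\left(\frac1{n_k}\sum_{Q\in\T_k}\frac{\osc(\nabla u;T_Q)^2}{|T_Q|}\right)^\frac12.
\]
Observe that $A_k$ is a seminorm. By definition,
\begin{equation}
\label{mass}
m_k(s)\,\big(A_k^2+O_k^2\big)\simeq4^{k\theta}\sum_{Q\in\T_k}\int_{T_Q}|\nabla u|^2\,dy.
\end{equation}
All cubes of $\T_k$ have the same number of children in $\T_{k+1}$, and the boxes are nested. Hence Minkowski's inequality gives
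\begin{equation}
\label{step}
|A_{k+1}-A_k|\le C\,O_k.
\end{equation}
The constants in \eqref{mass} and \eqref{step} depend on $N$ only. By \eqref{osc} and \eqref{fubini},
\begin{equation}
\label{energy}
\sum_{\text{all trees}}\ \sum_km_k(s)\,O_k^2\le C\,\|u\|^2_{H^s},\qquad 1<s<2.
\end{equation}
For $s=2$, the Poincar\'e--Wirtinger inequality gives instead
\begin{equation}
\label{energy2}
m_k(2)\,O_k^2\le C\int_{\Omega\cap\{d_\Omega<C\,2^{-k}\}}|D^2u|^2\,dy.
\end{equation}

The role of the bumps is explained by the next result.

\begin{lm}[Forced vanishing]
\label{lm:vanish}
Let $j\ge1$, and let $s\le2$ satisfy $s>a_j$ and $s\ge b_j$. Then, along $\T^j$, every $u\in\V^s$ satisfies
\[
A_k(u)\le C\sum_{l\ge k}O_l(u),\qquad k\ge2j,
\]
with $C=C(N)$.
\end{lm}

\begin{proof}
Let $k\in\G$, $Q\in\T_k$ and $\xi=(\nabla u)_{T_Q}$. On $Q^*$ the function $\varphi$ is a single rescaled copy of $\psi$. Since $\psi$ is not affine, the squared distance in $L^2(Q^*)$ of $\varphi$ from affine functions is $c\,\beta_k^2\,2^{-k(N+1)}$. By restricting the integral in \eqref{boxb} to $Q^*$, we get
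\[
\beta_k^2\,|\xi_N|^2\,2^{-kN}\le C\,\osc(\nabla u;T_Q)^2.
\]
By \eqref{boxc}, the same estimate holds with $|\xi|$ in place of $|\xi_N|$. Summing over $Q$ gives $\beta_k\,A_k\le C\,O_k$, that is
\[
A_k^2\le C\,\frac{m_k(s)\,O_k^2}{\beta_k^2\,m_k(s)},\qquad k\in\G.
\]
The numerator tends to $0$, by \eqref{energy} or \eqref{energy2}. Thus \eqref{strong} shows that $A_k\to0$ along $\G$. The conclusion follows by summing \eqref{step}.
\end{proof}

Given $1\le s\le2$ and $\delta>0$, we say that the index $j\ge1$ is {\it $(s,\delta)$-regular} if
\[
\text{either}\qquad a_j\ge s+\delta,\qquad\text{or}\qquad a_j\le s-\delta\ \text{ and }\ b_j\le s.
\]

\begin{lm}[Hardy inequalities along the trees]
\label{lm:tree}
Let $1\le s\le2$, $\delta>0$ and $u\in\V^s$. If $1<s<2$, then
\begin{equation}
\label{treesum}
\sum_{\T}\sum_km_k(s)\,A_k(u)^2\le C\,\|u\|^2_{H^s},
\end{equation}
where $\T$ runs over the spine and the trees with $(s,\delta)$-regular index. For every $1\le s\le2$, along each tree with $(s,\delta)$-regular index, we have
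\begin{equation}
\label{treesup}
\sup_k\,m_k(s)\,A_k(u)^2\le C\,\|u\|^2_{H^s}.
\end{equation}
The constants depend on $N$, $s$ and $\delta$ only.
\end{lm}

\begin{proof}
Let $1<s<2$. On the spine, $m_k(s)=2^{k(2s-2-N)}$ decays geometrically, and $A_0\le C\,\|u\|_{H^1}$. By \eqref{step}, Lemma \ref{lm:discrete}(i), \eqref{energy} and \eqref{mass}, we get
\begin{equation}
\label{spine}
\sum_{k\ge0}4^{k\theta}\int_{T_{P_k}}|\nabla u|^2\,dy\le C\,\|u\|_{H^s}^2.
\end{equation}
If $a_j\ge s+\delta$, then \eqref{ratio} and \eqref{step} allow us to apply Lemma \ref{lm:discrete}(i) to $\T^j$. Since $T_{R_j}\subset T_{P_{2j-1}}$, we obtain
\[
\sum_km_k(s)\,A_k^2\le C\,4^{2j\theta}\int_{T_{P_{2j-1}}}|\nabla u|^2\,dy+C\sum_km_k(s)\,O_k^2.
\]
If $a_j\le s-\delta$ and $b_j\le s$, then \eqref{ratio} and Lemma \ref{lm:vanish} allow us to apply Lemma \ref{lm:discrete}(ii). This gives the same estimate, without the first term on the right. In both cases the constant does not depend on $j$. We sum over $j$ and use \eqref{spine} and \eqref{energy}. This proves \eqref{treesum}, and thus \eqref{treesup} for $1<s<2$.

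For $s=1$, \eqref{treesup} follows from \eqref{mass}. For $s=2$, we use Lemma \ref{lm:vanish}, \eqref{energy2} and \eqref{ratio} with $a_j\le2-\delta$, to get
\[
A_k\le C\,\|u\|_{H^2}\sum_{l\ge k}m_l(2)^{-1/2}\le C\,\|u\|_{H^2}\,m_k(2)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Where the two spaces agree}

\begin{prop}[Equality]
\label{prop:good}
Let $1<s<2$. If there is $\delta>0$ such that every index $j$ is $(s,\delta)$-regular, then $s\notin\Exc(\Omega)$.
\end{prop}

\begin{proof}
We write $d_E=\dist(\cdot,E)$. We first claim that
\begin{equation}
\label{kappa}
\kappa(x,t)\le C\,\min\left\{1,\frac{t^2}{d_E(x)^2}\right\}.
\end{equation}
As $\kappa\le C$, we may assume that $t\le c\,d_E(x)$, with $c$ small. If $x\in B_{5N}(0)$, we have $d_E(x)\le2\,\dist(x',E)$. We then test with $y_N-\varphi(y')$, multiplied by a smooth cut-off which equals $1$ on $B_{\Lambda t}(x)$ and is supported in $B_{2\Lambda t}(x)$. The claim follows from \eqref{D2}. The remaining part of $\partial\Omega$ is smooth, so the same argument in local charts gives $\kappa\le C\,t^2$ there. This proves \eqref{kappa}.

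If $|x-y|<t$, then \eqref{kappa} still holds with $d_E(y)$ in place of $d_E(x)$, with a larger constant. Therefore
\[
W_s(y)\le C\int_0^{+\infty}\min\left\{1,\frac{t^2}{d_E(y)^2}\right\}\frac{dt}{t^{1+2\theta}}=\frac{C}{d_E(y)^{2\theta}}.
\]
For each $k\ge0$, the set $E$ is covered by $P_k$ and by the cubes of the families $\T^j_k$ with $2j\le k$. Thus the corresponding boxes cover $\Omega\cap\{d_E<2^{-k}\}$. For $u\in\V^s$ we obtain
\[
\begin{split}
\int_\Omega|\nabla u|^2\,W_s\,dy&\le C\,\|u\|^2_{H^1}+C\sum_{k\ge0}4^{k\theta}\int_{\Omega\cap\{d_E<2^{-k}\}}|\nabla u|^2\,dy\\
&\le C\,\|u\|^2_{H^1}+C\sum_{\text{all trees}}\ \sum_km_k(s)\,\big(A_k^2+O_k^2\big)\le C\,\|u\|_{H^s}^2,
\end{split}
\]
thanks to \eqref{mass}, \eqref{energy} and \eqref{treesum}. We conclude by Corollary \ref{coro:criterion}.
\end{proof}

\subsection{Where the two spaces differ}
The interpolation norm inherits the Hardy inequality from the endpoints, even at those exponents where the concrete norm does not satisfy it.

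\begin{lm}
\label{lm:lower}
Let $1\le s_0<s<s_1\le2$ and $\eta=(s-s_0)/(s_1-s_0)$. If $j$ is both $(s_0,\delta)$-regular and $(s_1,\delta)$-regular, then along $\T^j$
\[
\sum_km_k(s)\,A_k(u)^2\le C\,\|u\|^2_{[\V^{s_0},\V^{s_1}]_\eta},
\]
with $C$ independent of $j$ and $u$. In particular, if $a_j\le2-\delta$, the left-hand side is at most $C\,\|u\|^2_{\X^s}$.
\end{lm}

\begin{proof}
Let $t_k=2^{-k(s_1-s_0)}$, so that $m_k(s_0)=t_k^2\,m_k(s_1)$ and $m_k(s)=t_k^{-2\eta}\,m_k(s_0)$. For $v\in\V^{s_1}$, by \eqref{treesup},
\[
m_k(s_0)^{1/2}A_k(u)\le m_k(s_0)^{1/2}\big(A_k(u-v)+A_k(v)\big)\le C\,\big(\|u-v\|_{H^{s_0}}+t_k\,\|v\|_{H^{s_1}}\big).
\]
We take the infimum over $v$, square, multiply by $t_k^{-2\eta}$ and sum over $k$. The resulting sum is controlled by the squared norm of $(\V^{s_0},\V^{s_1})_{\eta,2}$.

For the last assertion we take $s_0=1$ and $s_1=2$. We may assume $\delta\le1/2$, and then every index is $(1,\delta)$-regular.
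\end{proof}

\begin{lm}[Test functions]
\label{lm:test}
Let $1<s<2$. There are $c>0$ and $L_0$ with the following property. If $L\ge L_0$ is an integer and $|s-a_j|\le1/L$, then there is $u\in\V^2\setminus\{0\}$ such that, along $\T^j$,
\[
\sum_km_k(s)\,A_k(u)^2\ge c\,L\,\|u\|_{H^s}^2.
\]
\end{lm}

\begin{proof}
For $k\ge2j$, let $\chi_k$ be a smooth function which equals $1$ where $\dist(\cdot,E_j)\le2^{-k}$ and $0$ where $\dist(\cdot,E_j)\ge2^{1-k}$. We can require that $|D^i\chi_k|\le C\,2^{ik}$ for $i=0,1,2$. Its support has measure at most $C\,n_k\,2^{-kN}$, and $|x_N|\le2^{1-k}$ there. Thus
\[
\|x_N\,\chi_k\|^2_{H^1}\le C\,m_k(1),\qquad\|x_N\,\chi_k\|^2_{H^2}\le C\,m_k(2).
\]
By \eqref{norms2}, we get $\|x_N\,\chi_k\|^2_{H^s}\le C\,m_k(s)$.

Let $k_*$ be a large integer, depending on $N$ only. Since the gaps of $\G_j$ diverge, there are arbitrarily large $l$ such that $\G_j$ does not meet $[l-k_*,l+L+k_*]$. If such an $l$ is large enough, the observation after \eqref{ratio} gives
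\[
\frac18\le\frac{m_k(s)}{m_l(s)}\le8,\qquad l\le k\le l+L.
\]
We take
\[
u=x_N\,(\chi_l-\chi_{l+L}),
\]
so that $\|u\|^2_{H^s}\le C\,m_l(s)$.

We check that $u\in\V^2$. By \eqref{position}, on the bumps of $\T^j$ of generation $k<l-k_*$ both cut-offs vanish, and on those of generation $k>l+L+k_*$ both equal $1$. For large $l$, they also vanish on the bumps of the other trees and outside $B_{10N}(0)$. At all the remaining points of $\partial\Omega$ we have $x_N=0$. Hence $u=0$ on $\partial\Omega$.

Let now $l+k_*\le k\le l+L-k_*$ and $Q\in\T_k$. Then $\chi_l=1$ on $T_Q$, so that
\[
\partial_Nu=1-\partial_N(x_N\,\chi_{l+L})\qquad\text{on }T_Q.
\]
The last term is bounded by $C$. It is supported in $\{x_N\le2^{1-l-L}\}$, which occupies a fraction at most $C\,2^{-k_*}$ of $T_Q$. For $k_*$ large, this gives $A_k(u)\ge1/2$. Summing over these $k$ proves the lemma, with $L_0=4\,k_*$.
\end{proof}

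\begin{prop}[Strict inclusion]
\label{prop:bad}
Let $1<s<2$. We have $s\in\Exc(\Omega)$ in each of the following cases:
\begin{itemize}
\item[(i)] $s$ belongs to the closure of the set $\{a_j\}$;
\item[(ii)] $a_j<s<b_j$ for some $j$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Case (i).} Let $\delta=(2-s)/2$. For every large $L$ there is $j$ with $|s-a_j|\le1/L$, and thus $a_j\le2-\delta$. Lemmas \ref{lm:lower} and \ref{lm:test} give $u\in\V^2\setminus\{0\}$ with
\[
\|u\|^2_{\X^s}\ge c\,L\,\|u\|^2_{H^s},
\]
where $c$ does not depend on $L$. The two norms are not equivalent, hence the two spaces differ.

\vskip.2cm\noindent
{\bf Case (ii).} Let $\chi$ be a smooth function which equals $1$ within distance $4^{-j}/8$ from $R_j$, and vanishes at distance larger than $4^{-j}/4$. We set
\[
u=x_N\,\chi-\sum_{k\in\G_j}\Psi_k,\qquad\text{where }\Psi_k=\sum_{Q\in\T^j_k}\Phi_Q.
\]
We have $\|\Psi_k\|^2_{H^i}\le C\,\beta_k^2\,m_k(i)$ for $i=1,2$. By \eqref{norms2},
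\[
\|\Psi_k\|^2_{H^s}\le C\,\beta_k^2\,m_k(s)=C\,\varepsilon_j^2\,4^{-k(b_j-s)}.
\]
Thus the series converges in $H^s(\Omega)$. It also converges uniformly.

On the graph of $\varphi$ above $R_j$ we have $\chi=1$. Since $\beta_k\le1/16$, there we also have $\sum_k\Psi_k(x)=\varphi(x')=x_N$. On the rest of $\partial\Omega$, both $x_N\,\chi$ and the functions $\Psi_k$ vanish. Hence $u\in\V^s$.

For large $k$ and $Q\in\T^j_k$, we have $\chi=1$ on $T_Q$, and thus $\partial_Nu\ge1/2$ there. This gives $A_k(u)\ge1/2$. On the other hand, $m_k(s)\to+\infty$ by \eqref{ratio}, because $s>a_j$. By Lemma \ref{lm:lower}, we conclude that $u\notin\X^s$.
\end{proof}

\begin{rem}[Failure of density]
In case (ii), the space $H^2\cap H^1_0$ is not even dense in $H^s\cap H^1_0$. Indeed, by \eqref{step}, \eqref{energy} and \eqref{ratio}, the seminorm $\limsup_kA_k$ is continuous on $\V^s$. It vanishes on $\V^2$ by \eqref{treesup}, but not on the function $u$ above.
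\end{rem}

\section{The classification}
\label{sec:main}

\begin{thm}[Exceptional exponents]
\label{thm:main}
Let $N\ge2$ and $S\subset(1,2)$. The following are equivalent:
\begin{itemize}
\item[(i)] $S=\Exc(\Omega)$ for some bounded Lipschitz domain $\Omega\subset\R^N$;
\item[(ii)] $S=\Exc(\Omega)$ for some bounded $C^1$ domain $\Omega\subset\R^N$, whose boundary is $C^\infty$ outside a compact set of zero surface measure;
\item[(iii)] $S$ is an admissible subset of $[3/2,2)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop:nec}. We assume (iii) and prove (ii). If $S$ is empty we take a ball, so let $S\ne\emptyset$.

\vskip.2cm\noindent
{\bf Choice of the parameters.} By the first condition in \eqref{adm}, every connected component of $S$ contains its infimum. Thus a component is either compact, or of the form $[a,b)$ with $a<b\le2$. There are at most countably many components of the second kind. Let $S_0$ be the union of the compact ones. We apply the construction of Section \ref{sec:example} to the family made of:
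\begin{itemize}
\item the pairs $(a,b)$, where $[a,b)$ is a component of $S$;
\item the pairs $(a,a)$, where $a$ runs over an at most countable dense subset of $S_0$.
\end{itemize}
Proposition \ref{prop:bad} shows that $S\subset\Exc(\Omega)$.

\vskip.2cm\noindent
{\bf No other exponent is exceptional.} Let $s\in(1,2)\setminus S$, and let $\varepsilon$ be as in \eqref{adm}. Every $a_j$ belongs to $S$, hence none lies in $[s,s+\varepsilon)$.

None lies in $(s-\varepsilon,s)$ either. This is clear if that interval is disjoint from $S$. Otherwise it is contained in a component $[a,s)$ with $a\le s-\varepsilon$, and $a$ is the only point of this component among the $a_j$.

Finally, $a_j<s$ implies $b_j\le s$, because $[a_j,b_j)\subset S$. Thus every index is $(s,\varepsilon)$-regular, and Proposition \ref{prop:good} gives $s\notin\Exc(\Omega)$.
\end{proof}

We conclude with two extreme cases. The first shows that the threshold $1/2$ in Corollary \ref{coro:holder} cannot be lowered, whichever exponent $s\ge3/2$ is considered.

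\begin{coro}[H\"older domains II]
\label{coro:sharp}
For every $N\ge2$ there is a bounded domain $\Omega\subset\R^N$, of class $C^{1,\alpha}$ for all $\alpha<1/2$, such that $\Exc(\Omega)=[3/2,2)$.
\end{coro}

\begin{proof}
We use the single pair $(a,b)=(3/2,2)$. The exceptional set is $[3/2,2)$, by Proposition \ref{prop:bad} and Corollary \ref{coro:criterion}. By \eqref{ratio} we have $\beta_k^2\le C\,2^{-k+\sqrt k}$. The gradient of a bump of generation $k$ has $C^{0,\alpha}$ seminorm at most $C\,\beta_k\,2^{k\alpha}$, which is bounded in $k$ for $\alpha<1/2$. Since the bumps have disjoint supports, we get $\varphi\in C^{1,\alpha}$.
\end{proof}

\begin{coro}[Arbitrary endpoints]
\label{coro:endpoints}
For every $N\ge2$ there is a bounded $C^1$ domain $\Omega\subset\R^N$ such that
\[
\big[\V^{s_0}(\Omega),\V^{s_1}(\Omega)\big]_\eta\ne\V^s(\Omega),\qquad s=(1-\eta)\,s_0+\eta\,s_1,
\]
whenever $1\le s_0<s_1\le2$, $0<\eta<1$ and $s\ge3/2$.
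\end{coro}

\begin{proof}
We use the pairs $(a_j,a_j)$, with $\{a_j\}$ dense in $[3/2,2)$. Let $2\,\delta=\min\{s-s_0,s_1-s\}$. For every large $L$ there is $j$ with $|s-a_j|\le1/L\le\delta$. This index is both $(s_0,\delta)$-regular and $(s_1,\delta)$-regular. By Lemmas \ref{lm:lower} and \ref{lm:test}, the norms of the two spaces are not equivalent. Both spaces are complete and continuously embedded in $H^1(\Omega)$, so they differ by the closed graph theorem.
\end{proof}

\appendix

\section{A discrete Hardy inequality}

\begin{lm}
\label{lm:discrete}
Let $m_k>0$ and $A_k,O_k\ge0$ be defined for $k\ge k_0$, and let $C_0,\delta>0$.
\begin{itemize}
\item[(i)] If $m_k\le C_0\,2^{-\delta(k-l)}\,m_l$ for $k\ge l$, and $A_k\le A_{k_0}+C_0\sum_{k_0\le l<k}O_l$, then
\[
\sum_km_k\,A_k^2\le C\,\Big(m_{k_0}A_{k_0}^2+\sum_km_k\,O_k^2\Big).
\]
\item[(ii)] If $m_k\le C_0\,2^{-\delta(l-k)}\,m_l$ for $l\ge k$, and $A_k\le C_0\sum_{l\ge k}O_l$, then
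\[
\sum_km_k\,A_k^2\le C\sum_km_k\,O_k^2.
\]
\end{itemize}
The constant $C$ depends on $C_0$ and $\delta$ only.
\end{lm}

\begin{proof}
In case (ii) we have
\[
m_k^{1/2}A_k\le C\sum_l2^{-\delta|k-l|/2}\,m_l^{1/2}\,O_l.
\]
In case (i) the same holds, with the additional term $C\,2^{-\delta(k-k_0)/2}\,m_{k_0}^{1/2}A_{k_0}$ on the right. Both estimates then follow from Young's inequality for convolutions.
\end{proof}

\section{A lemma on boxes}

\begin{lm}
\label{lm:box}
Let $T$ be a box as in \eqref{box}. Let $u\in H^1(T)$ have zero trace on the bottom, and set $\xi=(\xi',\xi_N)=(\nabla u)_T$. Then, with $C=C(N,M)$,
\begin{equation}
\label{boxa}
\|u\|_{L^2(T)}\le C\,t\,\|\nabla u\|_{L^2(T)},
\end{equation}
\begin{equation}
\label{boxb}
\min_{\lambda\in\mathbb C}\int_{\{|y'-z'|<t\}}\big|\xi'\cdot y'+\xi_N\,\varphi(y')-\lambda\big|^2\,dy'\le C\,t\,\osc(\nabla u;T)^2,
\end{equation}
\begin{equation}
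\label{boxc}
\|\nabla u\|_{L^2(T)}\le C\,\Big(\osc(\nabla u;T)+|T|^{1/2}\,|\xi_N|\Big).
\end{equation}
\end{lm}

\begin{proof}
We may assume that $z'=0$ and $\varphi(0)=0$. Then $|\varphi(y')|\le M\,t$ for $|y'|<t$, and the vertical sections of $T$ have length between $M\,t$ and $3\,M\,t$. Integration along them gives \eqref{boxa}.

By rescaling these sections affinely, we map $T$ onto the cylinder $\{|y'|<t\}\times(0,t)$, with bi-Lipschitz constant depending on $M$ only. Thus the Poincar\'e--Wirtinger and trace inequalities hold on $T$, with the usual scaling and with constants depending on $N$ and $M$. We apply them to $u-\xi\cdot y+\lambda$, where $\lambda$ is chosen so that this function has zero mean. Since $u$ vanishes on the bottom, we get \eqref{boxb}.

Finally, $\xi'\cdot y'$ is orthogonal to the constants on $\{|y'|<t\}$. Therefore \eqref{boxb} and the bound on $\varphi$ yield
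\[
t^{N+1}\,|\xi'|^2\le C\,t\,\osc(\nabla u;T)^2+C\,t^{N+1}\,|\xi_N|^2.
\]
Since $\|\nabla u\|^2_{L^2(T)}=\osc(\nabla u;T)^2+|T|\,|\xi|^2$, this proves \eqref{boxc}.
\end{proof}

\end{document}
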